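\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[bookmarks=true]{hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\mres}{\mathbin{\llcorner}}
\newlist{steps}{enumerate}{1}
\setlist[steps]{align=left,leftmargin=0pt,listparindent=\parindent,
labelwidth=0pt,itemindent=!,label=\underline{Step \arabic*}.}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
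\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A quantitative Willmore--Chen inequality]{A quantitative Willmore--Chen inequality in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider closed embedded hypersurfaces of $\R^{n+1}$ and the scale invariant energy $\int |H/n|^n$, which is minimized by round spheres. We prove that the excess of this energy controls the isoperimetric deficit linearly, as long as the energy stays a definite amount below twice that of the sphere. Both the rate and the threshold are optimal. This extends to all dimensions a result known for surfaces in $\R^3$, and it requires no convexity and no further information on the curvature or the topology.

We deduce a sharp stability estimate for the Willmore--Chen inequality. We also show that every hypersurface of small excess is smoothly isotopic to a round sphere.
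\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Over the last twenty years, sharp stability estimates have been found for many of the geometric inequalities that are optimized by balls, the model case being the isoperimetric inequality \cite{FuMaPr,FuJu}. This paper deals with the stability of the inequality of Willmore \cite{Will} and Chen \cite{Chen}. For $n\ge2$ and a bounded smooth set $E\subset\R^{n+1}$, it reads
\begin{equation}\label{eq:WC}
 W(E)\ge W(B_1)=\sigma_n,\qquad \sigma_n=\Ha^n(\Sph^n),
\end{equation}
with equality only for balls. We compare two scale invariant quantities:
\begin{itemize}
\item the Willmore--Chen energy
\[
 W(E)=\int_{\partial E}\Big|\frac Hn\Big|^n\,d\Ha^n,
\]
where $H$ is the sum of the principal curvatures of $\partial E$;
\item the isoperimetric deficit
\[
 D(E)=\frac{P(E)}{P(B_{r_E})}-1,
\]
where $P(E)=\Ha^n(\partial E)$ and $r_E$ is defined by $|B_{r_E}|=|E|$.
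\end{itemize}

For $n=2$, $W$ is the Willmore energy and the relation between $W$ and $D$ is well understood. De Lellis and M\"uller \cite{DeMu} showed that surfaces with $W$ close to $4\pi$ are $W^{2,2}$-close to a round sphere, with the optimal rate (see \cite{LaSc,BiZh} for higher codimension and for varifolds). R\"oger and Sch\"atzle \cite{RoSc} deduced that $D\les W-4\pi$ for such surfaces. At the other end of the scale, $D$ is bounded if $W\le 8\pi-\delta$. This was proved for spheres by Schygulla \cite{Schy} and for arbitrary genus by Goldman, Novaga and R\"oger \cite{GNR}, and Blatt \cite{Blatt} gave a quantitative version. These results rest on tools specific to surfaces. One is the Gauss--Bonnet formula, by which the Willmore deficit measures the trace-free second fundamental form. The others are conformal parametrizations and the monotonicity formula behind the Li--Yau inequality \cite{LiYa,Simo93}.

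For $n\ge3$ these tools are missing, and an $L^n$ bound on $H$ falls just short of the hypothesis of Allard's regularity theorem. The stability results that we know of assume more. Krummel and Maggi \cite{KrMa} obtain sharp estimates in Almgren's isoperimetric principle \cite{Alm}, under the pointwise bound $H\le n$. The pinching theorems of \cite{AuGr} use higher integrability of $H$, and the estimates of \cite{Perez,DeGi} start from the trace-free second fundamental form. Sharp $L^p$ versions of \eqref{eq:WC}, for $2\le p\le n$, were recently proved by Case and Mengesha \cite{CaMe}. To our knowledge it has remained open, for $n\ge3$, whether $W$ alone controls the isoperimetric deficit, at which rate, and up to which energy level. We answer these three questions.

\subsection*{Setting and main results}
Throughout the paper $n\ge2$ and
\[
 \M=\{E\subset\R^{n+1}\text{ open, bounded, non-empty, with smooth boundary}\}.
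\]
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there exists $C(n,\delta)$ such that every $E\in\M$ with $W(E)\le 2\sigma_n-\delta$ satisfies
\begin{equation}\label{eq:main}
 D(E)\le C(n,\delta)\,\big(W(E)-\sigma_n\big).
\end{equation}
\end{theorem}

The statement is false for $\delta=0$, and the right-hand side cannot be raised to a power larger than one (see Remark \ref{rem:optimal}). A consequence is a quantitative form of \eqref{eq:WC} with the optimal exponent and with no restriction on the energy.

\begin{corollary}\label{cor:stab}
There exists $c(n)>0$ such that for every $E\in\M$,
\[
 W(E)-\sigma_n\ge c(n)\,\min_{y}\Big(\frac{|E\Delta B_{r_E}(y)|}{|E|}\Big)^2 .
\]
\end{corollary}

When $W(E)$ is close to $\sigma_n$, we prove \eqref{eq:main} without parametrizing $\partial E$. We perturb the convex hull proof of \eqref{eq:WC} by the Alexandrov--Bakelman--Pucci (ABP) method, in the form introduced by Brendle \cite{Bre}, and find that $H$ is almost constant in $L^2$. Minkowski's formula and the strong isoperimetric inequality of Fusco and Julin \cite{FuJu} then give the linear rate. The remaining range of energies is covered by the next theorem.

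\begin{theorem}\label{thm:intro-collapse}
If $E_j\in\M$ and $D(E_j)\to\infty$, then $\liminf_j W(E_j)\ge2\sigma_n$.
\end{theorem}

As in \cite{GNR}, boundaries enclosing a vanishing volume converge to a varifold of even density. In place of the Li--Yau inequality we use the convex hull of the limit. The main point is that its Gauss curvature measure has no singular part, which we prove by a second ABP argument on the approximating hypersurfaces.

Finally, although the integrability of $H$ is critical, a small deficit determines the topology.

\begin{theorem}\label{thm:intro-sphere}
There exists $\delta_1(n)>0$ such that if $E\in\M$ and $W(E)\le\sigma_n+\delta_1$, then $\partial E$ is smoothly isotopic to a round sphere. In particular $\overline E$ is diffeomorphic to a closed ball.
\end{theorem}

\subsection*{Outline and notation}
Section \ref{sec:small} treats sets of small energy deficit. In Section \ref{sec:collapse} we rule out collapse below $2\sigma_n$, and prove Theorem \ref{thm:main} and Corollary \ref{cor:stab}. Section \ref{sec:topology} is devoted to the topology. Theorems \ref{thm:intro-collapse} and \ref{thm:intro-sphere} reappear as Theorems \ref{thm:collapse} and \ref{thm:sphere}.

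For $E\in\M$ we write $\Sigma=\partial E$. We denote by $\nu$ the outer normal and by $A=D\nu$ the shape operator, so that $H=\tr A$, and we set $h=|H|/n$. The symbols $\nabla$ and $\Delta$, applied to functions on $\Sigma$, are intrinsic, and integrals over $\Sigma$ are taken with respect to $\Ha^n$. The volume of the unit ball of $\R^n$ is $\omega_n$. The notation $a\les b$ stands for $a\le Cb$ with $C$ depending only on $n$.

\section{Small energy: controlling the isoperimetric deficit by the Willmore--Chen deficit}\label{sec:small}

\subsection{Preliminary estimates}
We begin with the classical proof of \eqref{eq:WC}, keeping track of where the energy is located.

\begin{lemma}\label{lem:contact}
Let $E\in\M$ and $\Gamma=\Sigma\cap\partial(\conv\overline E)$. Then $H\ge0$ on $\Gamma$ and
\begin{equation}\label{eq:contact}
 \int_{\Sigma\setminus\Gamma}h^n\le W(E)-\sigma_n .
\end{equation}
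If $W(E)<2\sigma_n$, then $\Sigma$ is connected.
\end{lemma}

\begin{proof}
On $\Gamma$ we have $A\ge0$, and $\nu(\Gamma)=\Sph^n$. The area formula and the arithmetic-geometric mean inequality give $\sigma_n\le\int_\Gamma\det A\le\int_\Gamma h^n$, which is \eqref{eq:contact}. Applying this to the domain enclosed by a component of $\Sigma$, we see that each component has energy at least $\sigma_n$.
\end{proof}

The next two bounds are standard (compare \cite{Top}).

\begin{lemma}\label{lem:density}
There exists $\eps_0(n)>0$ such that for $E\in\M$, $x\in\Sigma$ and $r>0$,
\begin{equation}\label{eq:density}
 \int_{\Sigma\cap B_r(x)}h^n\le\eps_0\quad\Longrightarrow\quad \Ha^n(\Sigma\cap B_r(x))\ges r^n .
\end{equation}
Moreover, if $W(E)<2\sigma_n$, then $\diam(E)^n\les P(E)$.
\end{lemma}

\begin{proof}
Let $m(s)=\Ha^n(\Sigma\cap B_s(x))>0$. By the Michael--Simon inequality \cite{MiSi} and H\"older's inequality, for almost every $s<r$,
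\[
 m(s)^{\frac{n-1}n}\les m'(s)+\eps_0^{\frac1n}m(s)^{\frac{n-1}{n}} .
\]
For $\eps_0$ small this gives $(m^{1/n})'\ges1$, and \eqref{eq:density} follows.

Now let $W(E)<2\sigma_n$ and $N=\lceil2\sigma_n/\eps_0\rceil$. Since $\Sigma$ is connected, there are $N$ disjoint balls of radius $\diam(E)/(2N)$ centered on $\Sigma$. At least one of them satisfies the hypothesis of \eqref{eq:density}.
\end{proof}

We will use the ABP method twice, through the following lemma. It is a variant of the argument of \cite{Bre}, with a weight of the kind used in \cite{BrEi}. For $w\in\R$, $h\ge0$ and $k\in\N$ let
\[
 \Phi(w,h)=\int_{-1}^1(w+th)_+^n\frac{dt}{\sqrt{1-t^2}},\qquad
 a_k=\int_0^1\frac{t^k\,dt}{\sqrt{1-t^2}} .
\]
Let $\lambda$ be the measure $(1-|\xi|^2)^{-1/2}\,d\xi$ on the open ball $B_1\subset\R^{n+1}$. For every Borel set $O\subset\Sph^n$,
\begin{equation}\label{eq:cone}
 \lambda\big(\{s\zeta\,:\,\zeta\in O,\ 0<s<1\}\big)=a_n\Ha^n(O).
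\end{equation}

\begin{lemma}\label{lem:ABP}
Let $E\in\M$, $u\in C^2(\Sigma)$, and let $Z\subset\Sigma$ be $\sigma$-compact. Let $G$ be the set of $\xi\in B_1$ for which $x\mapsto\xi\cdot x-u(x)$ attains its maximum over $\Sigma$ at some point of $Z$. Then
\[
 \lambda(G)\le\int_Z\Phi\Big(\frac{\Delta u}{n},h\Big).
\]
\end{lemma}

\begin{proof}
The $C^1$ map $\Psi(x,y)=\nabla u(x)+y\nu(x)$, defined on $\Sigma\times\R$, has Jacobian determinant $\det(\nabla^2u+yA)$. If $x$ is a maximum point for $\xi$ and $y=\xi\cdot\nu(x)$, then $\xi=\Psi(x,y)$ and $\nabla^2u+yA\ge0$. At such a pair $(x,y)$,
\[
 0\le\det(\nabla^2u+yA)\le\Big(\frac{\Delta u+yH}{n}\Big)_+^n .
\]
Where $|\nabla u|<1$ put $s=(1-|\nabla u|^2)^{1/2}$, so that $1-|\Psi|^2=s^2-y^2$. By the area formula and the substitution $y=\pm st$,
\[
 \lambda(G)\le\int_{Z\cap\{|\nabla u|<1\}}\int_{-s}^s\Big(\frac{\Delta u+yH}{n}\Big)_+^n\frac{dy}{\sqrt{s^2-y^2}}
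 =\int_{Z\cap\{|\nabla u|<1\}}\Phi\Big(\frac{\Delta u}n,sh\Big).
\]
The integral defining $\Phi(w,\cdot)$ is an even convex function on $\R$, hence it is non-decreasing on $[0,\infty)$. As $s\le1$, the claim follows.
\end{proof}

\subsection{The mean curvature is almost constant}
With $u=0$, Lemma \ref{lem:ABP} gives back \eqref{eq:WC}. Unless $h$ is constant, another choice of $u$ does better.

\begin{proposition}\label{prop:curv}
There exists $\delta_*(n)\in(0,1)$ such that if $E\in\M$, $P(E)=\sigma_n$ and $\delta=W(E)-\sigma_n\le\delta_*$, then
\begin{equation}\label{eq:curv}
 \int_\Sigma|h-1|^n+\int_\Sigma\Big(\frac Hn-1\Big)^2+\Big|\int_\Sigma\Big(\frac Hn-1\Big)\Big|\les\delta .
\end{equation}
\end{proposition}

\begin{proof}
Let $\bar h$ be the average of $h$ over $\Sigma$ and
\[
 \mathcal E=\int_\Sigma(h-\bar h)^2(h+\bar h)^{n-2}.
\]
\begin{steps}
\item We show that $\mathcal E\les\delta$. For $\eps\in(0,1)$ let $w=-\eps(h-\bar h)$. This function is Lipschitz and has zero average, and $\Sigma$ is connected by Lemma \ref{lem:contact}. Hence there is $u\in C^2(\Sigma)$ with $\Delta u=nw$. Lemma \ref{lem:ABP} with $Z=\Sigma$ and \eqref{eq:cone} yield
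\begin{equation}\label{eq:ABPglobal}
 a_n\sigma_n\le\int_\Sigma\Phi(w,h).
\end{equation}
By Taylor's formula in the first variable,
\[
 \Phi(w,h)\le a_nh^n+na_{n-1}h^{n-1}w+\frac{\pi n(n-1)}2\,w^2(|w|+h)^{n-2}.
\]
Since $|w|+h\le2(h+\bar h)$, the integral of the last term is at most $C\eps^2\mathcal E$. For the middle term we have
\[
 \int_\Sigma h^{n-1}w=-\eps\int_\Sigma(h-\bar h)(h^{n-1}-\bar h^{n-1})\le-2^{2-n}\eps\,\mathcal E .
\]
Thus \eqref{eq:ABPglobal} gives $(c\eps-C\eps^2)\mathcal E\le a_n\delta$, with $c,C>0$ depending only on $n$. It suffices to fix $\eps$ small.

\item We next identify $\bar h$. By convexity and Taylor's formula,
\[
 0\le\sigma_n+\delta-\sigma_n\bar h^n=\int_\Sigma\big(h^n-\bar h^n-n\bar h^{n-1}(h-\bar h)\big)\les\mathcal E\les\delta .
\]
Therefore $|\bar h-1|\le|\bar h^n-1|\les\delta$, and $\bar h\ge1/2$ if $\delta_*$ is small. Then $\mathcal E$ controls the integrals of both $(h-\bar h)^2$ and $|h-\bar h|^n$, so that
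\begin{equation}\label{eq:hbounds}
 \int_\Sigma|h-1|^n+\int_\Sigma(h-1)^2+\Big|\int_\Sigma(h-1)\Big|\les\delta .
\end{equation}

\item It remains to take the sign of $H$ into account. Let $\Gamma$ be as in Lemma \ref{lem:contact}. Since $1\le2^nh^n+4(h-1)^2$, estimates \eqref{eq:contact} and \eqref{eq:hbounds} give $\Ha^n(\Sigma\setminus\Gamma)\les\delta$. Hence
\[
 \int_{\Sigma\setminus\Gamma}(1+h+h^2)\les\int_{\Sigma\setminus\Gamma}(1+h^n)\les\delta .
\]
On $\Gamma$ we have $H/n=h$, so \eqref{eq:curv} follows from \eqref{eq:hbounds}.\qedhere
\end{steps}
\end{proof}

\subsection{The linear estimate}
We recall the theorem of Fusco and Julin \cite[Theorem 1.1]{FuJu}: for every $E\in\M$,
\begin{equation}\label{eq:FJ}
 \min_{y}\int_\Sigma\Big|\nu(x)-\frac{x-y}{|x-y|}\Big|^2\les P(E)-P(B_{r_E}).
\end{equation}
We combine it with Minkowski's formula, which is also a standard tool in quantitative versions of Alexandrov's theorem (see for instance \cite{CiMa,JuNi}).

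\begin{theorem}\label{thm:small}
There exists $\delta_0(n)>0$ such that every $E\in\M$ with $W(E)\le\sigma_n+\delta_0$ satisfies
\[
 D(E)\les W(E)-\sigma_n .
\]
\end{theorem}

\begin{proof}
By scaling we may assume $P(E)=\sigma_n$. We take $\delta_0\le\delta_*$ and set
\[
 \delta=W(E)-\sigma_n,\qquad r=r_E\le1,\qquad \mathcal D=P(E)-P(B_r)=\sigma_n(1-r^n).
\]
By the divergence theorem, the integral in \eqref{eq:FJ} equals $2P(E)-2n\int_E|x-y|^{-1}dx$. It does not increase when $y$ is replaced by its projection onto $\conv\overline E$. After a translation we can therefore assume that $0\in\conv\overline E$ and, writing $\hat x=x/|x|$, that
\begin{equation}\label{eq:beta}
 \beta=\int_\Sigma(1-\hat x\cdot\nu)\les\mathcal D .
\end{equation}
By Lemma \ref{lem:density}, $\overline E\subset B_R$ for some $R=R(n)\ge1$.

\begin{steps}
\item Let $p=x\cdot\nu$ and $g=H/n-1$. Minkowski's formula $\int_\Sigma Hp=nP(E)$ and the identity $\int_\Sigma p=(n+1)|E|=\sigma_nr^{n+1}$ give
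\begin{equation}\label{eq:Mink}
 \mathcal D\le\sigma_n(1-r^{n+1})=\int_\Sigma g\,p .
\end{equation}
By \eqref{eq:curv} the right-hand side is at most $C\sqrt\delta$. Hence $r\ge1/2$ if $\delta_0$ is small.

\item We claim that
\begin{equation}\label{eq:p}
 \int_\Sigma(p-r)^2\les\mathcal D .
\end{equation}
Since $P(B_r)=\int_{B_r}n|x|^{-1}dx$ and $|E|=|B_r|$,
\[
 \beta=\mathcal D+n\int_{\R^{n+1}}(\chi_{B_r}-\chi_E)\Big(\frac1{|x|}-\frac1r\Big)dx
 =\mathcal D+\frac nr\int_{E\Delta B_r}\frac{\big||x|-r\big|}{|x|}\,dx .
\]
The bounded vector field $X=(|x|-r)^2\hat x$ vanishes on $\partial B_r$, and $|\dive X|\les||x|-r|/|x|$ in $B_R$. Therefore
\[
 \int_\Sigma(|x|-r)^2\,\hat x\cdot\nu=\int_{\R^{n+1}}(\chi_E-\chi_{B_r})\dive X\,dx\les\beta ,
\]
and so $\int_\Sigma(|x|-r)^2\les\beta$. Finally,
\[
 p-r=(|x|-r)-|x|(1-\hat x\cdot\nu),\qquad 0\le1-\hat x\cdot\nu\le2 .
\]
This gives $\int_\Sigma(p-r)^2\les\beta$, and \eqref{eq:p} follows from \eqref{eq:beta}.

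\item By \eqref{eq:Mink}, \eqref{eq:curv} and \eqref{eq:p},
\[
 \mathcal D\le\int_\Sigma g\,(p-r)+r\int_\Sigma g\les\sqrt{\delta\,\mathcal D}+\delta .
\]
Thus $\mathcal D\les\delta$. Since $r\ge1/2$, also $D(E)\les\delta$.\qedhere
\end{steps}
\end{proof}

\section{Energy below twice that of the sphere: ruling out collapse}\label{sec:collapse}

The goal of this section is the following result.

\begin{theorem}\label{thm:collapse}
If $E_j\in\M$ and $D(E_j)\to\infty$, then $\liminf_jW(E_j)\ge2\sigma_n$.
\end{theorem}

Its proof needs two auxiliary results on limits of boundaries.

\subsection{Limits of boundaries}
We refer to \cite{Simo83} for the theory of varifolds. We identify an integral $n$-varifold with its weight $\mu=\theta\,\Ha^n\mres S$, where $S$ is countably $n$-rectifiable, $\theta$ is a positive integer on $S$, and $\theta=0$ elsewhere. Its generalized mean curvature vector is denoted by $\vec H$. For a sequence $E_j\in\M$ we write $\Sigma_j=\partial E_j$ and $\mu_j=\Ha^n\mres\Sigma_j$.

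The first lemma is a local version of \cite[Lemma 4.4]{GNR}, with the same proof (see also \cite{White}).

\begin{lemma}\label{lem:parity}
Let $E_j\in\M$ satisfy $\sup_j\int_{\Sigma_j\cap B_R}(1+h_j^n)<\infty$ for every $R$. Then, along a subsequence, $E_j\to F$ in $L^1_{\rm loc}$ and $\mu_j\to\mu$ as varifolds, where $F$ has locally finite perimeter and $\mu$ is integral. The first variation of $\mu$ is represented by $\vec H\in L^n_{\rm loc}(\mu)$, and for every open set $U$,
\begin{equation}\label{eq:lsc}
 \int_U\Big|\frac{\vec H}n\Big|^nd\mu\le\liminf_{j\to\infty}\int_{\Sigma_j\cap U}h_j^n .
\end{equation}
Moreover, $\theta$ is odd $\Ha^n$-almost everywhere on the reduced boundary $\partial^*F$, and even $\Ha^n$-almost everywhere outside of it.
\end{lemma}

\begin{proof}
All but the last assertion follow from $BV$ compactness, Allard's compactness theorem \cite{All} and duality. By \cite[Theorem 3.1]{Hut}, the oriented varifolds associated with $(\Sigma_j,\nu_j)$ subconverge to an oriented integral varifold. Let $\theta^\pm$ be its multiplicities for the two unit normals $\pm\nu$ of $S$, so that $\theta=\theta^++\theta^-$. Passing to the limit in the divergence theorem, we get
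\[
 \int_S(\theta^+-\theta^-)\,X\cdot\nu\,d\Ha^n=\int_F\dive X\,dx\qquad\text{for all }X\in C^1_c(\R^{n+1},\R^{n+1}).
\]
Hence $|\theta^+-\theta^-|=\chi_{\partial^*F}$ almost everywhere, and this number has the parity of $\theta$.
\end{proof}

\subsection{A lower bound that counts multiplicity}
We will use the following theorem of Menne \cite[Theorem 1]{Men}. If $\mu$ is an integral $n$-varifold whose first variation is a Radon measure, then there are countably many $C^2$ hypersurfaces $M_i$ which cover $\mu$-almost all of $\R^{n+1}$, and $\vec H$ coincides $\mu$-almost everywhere on $M_i$ with the mean curvature vector of $M_i$.

The next proposition runs Almgren's convex hull argument \cite{Alm} at the critical exponent. A version of \eqref{eq:WC} for general integral varifolds was announced in \cite{MenOW}. We do not use it: for limits of smooth hypersurfaces, Lemma \ref{lem:ABP} gives a direct proof.

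\begin{proposition}\label{prop:mult}
Let $E_j\in\M$ be contained in a fixed ball, with $\Sigma_j$ connected and $\sup_j(P(E_j)+W(E_j))<\infty$. Assume that $\mu_j\to\mu\ne0$ as varifolds and that $\theta\ge k$ holds $\mu$-almost everywhere. Then
\[
 \int\Big|\frac{\vec H}{n}\Big|^nd\mu\ge k\,\sigma_n .
\]
\end{proposition}

\begin{proof}
We pass to subsequences without relabeling. Let $K=\conv(\spt\mu)$. For almost every $\zeta\in\Sph^n$, the function $x\mapsto\zeta\cdot x$ has a unique maximum point $X(\zeta)$ in $K$. It is an extreme point of $K$, hence it belongs to $\spt\mu$. The push-forward $\gamma$ of $\Ha^n\mres\Sph^n$ under $X$ is the Gauss curvature measure of $K$, and its total mass is $\sigma_n$.

\begin{steps}
\item We first show that $\Sigma_j\to\spt\mu$ in the Hausdorff distance. We may assume that $\Sigma_j$ converges to a compact set $T$, which is connected and contains $\spt\mu$, and that $h_j^n\mu_j$ converges weakly to a finite measure $e$. If $x\in T$ and $e(\{x\})<\eps_0$, then \eqref{eq:density} gives $\mu(\overline B_r(x))\ges r^n$ for all small $r$, so $x\in\spt\mu$. Thus $T\setminus\spt\mu$ is finite. It is then both open and closed in $T$, hence empty.

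\item We now separate the part of the energy which does not concentrate. By a diagonal argument we may assume that, for every $\Lambda\in\N$, the measures $(1+\min(h_j,\Lambda))^n\mu_j$ converge weakly as $j\to\infty$. The limit is at most $(1+\Lambda)^n\mu$, so it can be written as $f_\Lambda\mu$. The functions $f_\Lambda$ increase with $\Lambda$ and are bounded in $L^1(\mu)$. Hence
\[
 f=\sup_\Lambda f_\Lambda\in L^1(\mu).
\]

\item We claim that $\gamma\ll\mu$. Let $N$ be a compact set with $\mu(N)=0$, and let $U$ be a bounded open neighborhood of $N$. For each $\Lambda\in\N$ choose $j=j(\Lambda)\ge\Lambda$ so large that
\begin{equation}\label{eq:choice}
 \int_{\Sigma_j\cap U}\big(1+\min(h_j,\Lambda)\big)^n\le\int_{\overline U}f\,d\mu+\frac1\Lambda .
\end{equation}
Let $u_\Lambda\in C^2(\Sigma_j)$ be the solution of
\[
 -\Delta u_\Lambda+u_\Lambda=n\,(h_j-\Lambda)_+ .
\]
By the maximum principle $u_\Lambda\ge0$, and
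\begin{equation}\label{eq:usmall}
 \int_{\Sigma_j}u_\Lambda=n\int_{\Sigma_j}(h_j-\Lambda)_+\le n\Lambda^{1-n}W(E_j)\to0\qquad\text{as }\Lambda\to\infty .
\end{equation}
On $Z_\Lambda=\Sigma_j\cap U\cap\{u_\Lambda\le1\}$ we have, for $|t|\le1$,
\[
 \frac{\Delta u_\Lambda}n+th_j\le\frac{u_\Lambda}n-(h_j-\Lambda)_++h_j\le1+\min(h_j,\Lambda).
\]
Let $G_\Lambda$ be the set associated with $u_\Lambda$ and $Z_\Lambda$ in Lemma \ref{lem:ABP}. That lemma and \eqref{eq:choice} give
\begin{equation}\label{eq:GLambda}
 \lambda(G_\Lambda)\le\pi\Big(\int_{\overline U}f\,d\mu+\frac1\Lambda\Big).
\end{equation}

Now fix $\zeta\in\Sph^n$ such that $X(\zeta)$ is defined and belongs to $N$, and let $\xi=s\zeta$ with $0<s<1$. Since $X(\zeta)\in\spt\mu$, every ball centered at $X(\zeta)$ has $\mu_j$-measure bounded away from zero for large $j$. By \eqref{eq:usmall} there are thus points $z_\Lambda\in\Sigma_{j(\Lambda)}$ with $z_\Lambda\to X(\zeta)$ and $u_\Lambda(z_\Lambda)\to0$. If $x_\Lambda$ maximizes $\xi\cdot x-u_\Lambda(x)$ over $\Sigma_{j(\Lambda)}$, then
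\[
 \liminf_{\Lambda\to\infty}\big(\xi\cdot x_\Lambda-u_\Lambda(x_\Lambda)\big)\ge\xi\cdot X(\zeta)=\max_{x\in K}\xi\cdot x .
\]
By Step 1, all limit points of $x_\Lambda$ lie in $K$. As $u_\Lambda\ge0$ and the maximum point in $K$ is unique, it follows that $x_\Lambda\to X(\zeta)$ and $u_\Lambda(x_\Lambda)\to0$. Hence $\xi\in G_\Lambda$ for all large $\Lambda$. From \eqref{eq:cone}, Fatou's lemma and \eqref{eq:GLambda} we conclude that
\[
 a_n\gamma(N)\le\pi\int_{\overline U}f\,d\mu .
\]
Letting $\overline U$ decrease to $N$ gives $\gamma(N)=0$. The claim follows by inner regularity.

\item The extreme points of a convex set of dimension at most $n$ form an $\Ha^n$-null set. By Step 3, $K$ therefore has non-empty interior. For the same reason $\gamma$ is absolutely continuous with respect to $\Ha^n\mres\partial K$ and is concentrated on $\Gamma=\partial K\cap\{\theta>0\}$. The density of the absolutely continuous part of the Gauss curvature measure is $\det A_K$, where $A_K\ge0$ is the shape operator given almost everywhere by Alexandrov's differentiability theorem (see \cite{Hug}). Thus
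\begin{equation}\label{eq:gauss}
 \sigma_n=\int_\Gamma\det A_K\,d\Ha^n\le\int_\Gamma\Big(\frac{\tr A_K}n\Big)^nd\Ha^n .
\end{equation}
Let $M_i$ be the hypersurfaces of Menne's theorem. Almost every point of $M_i\cap\partial K$ is a density point of this intersection at which $\partial K$ is twice differentiable. At such a point, $M_i$ and $\partial K$ are graphs over the same plane of two functions which have second order expansions and agree on a set of density one. The two expansions must coincide. Hence $\tr A_K=|\vec H|$ almost everywhere on $\Gamma$, and \eqref{eq:gauss} gives
\[
 k\sigma_n\le\int_\Gamma\Big|\frac{\vec H}n\Big|^n\theta\,d\Ha^n\le\int\Big|\frac{\vec H}n\Big|^nd\mu .\qedhere
\]
\end{steps}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
Suppose that, along a subsequence, $W(E_j)\le2\sigma_n-\delta$ with $\delta>0$. We rescale so that $P(E_j)=\sigma_n$, and then $|E_j|\to0$. By Lemmas \ref{lem:contact} and \ref{lem:density}, the $\Sigma_j$ are connected and, after translations, contained in a fixed ball. The varifold $\mu$ given by Lemma \ref{lem:parity} therefore has mass $\sigma_n$. Since $F=\emptyset$, its density is even, so $\theta\ge2$ holds $\mu$-almost everywhere. Proposition \ref{prop:mult} and \eqref{eq:lsc} yield $2\sigma_n\le2\sigma_n-\delta$, a contradiction.
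\end{proof}

\subsection{Proof of the main estimate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $W(E)-\sigma_n\le\delta_0$, we apply Theorem \ref{thm:small}. Otherwise we use Theorem \ref{thm:collapse}, by which $D$ is bounded on $\{W\le2\sigma_n-\delta\}$ by some constant $C'(n,\delta)$. Then $D(E)\le C'\delta_0^{-1}(W(E)-\sigma_n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
Let $\alpha(E)=\min_y|E\Delta B_{r_E}(y)|/|E|$. By \cite{FuMaPr}, $\alpha(E)^2\les D(E)$, so the claim follows from Theorem \ref{thm:small} when $W(E)-\sigma_n\le\delta_0$. In the other case it follows from $\alpha(E)\le2$.
\end{proof}

\begin{remark}\label{rem:optimal}
The shell $B_1\setminus\overline B_{1-\eps}$ has energy exactly $2\sigma_n$, and its isoperimetric deficit diverges as $\eps\to0$. Hence Theorem \ref{thm:main} fails for $\delta=0$, and Theorem \ref{thm:collapse} can be restated as
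\[
 \lim_{T\to\infty}\inf\{W(E)\,:\,E\in\M,\ D(E)\ge T\}=2\sigma_n .
\]
For the ellipsoid $E_\eps$ with semi-axes $1+\eps,1,\dots,1$, the energy is a smooth function of $\eps$ with a minimum at $0$, so $W(E_\eps)-\sigma_n\les\eps^2$. On the other hand $D(E_\eps)\ges\alpha(E_\eps)^2\ges\eps^2$ for small $\eps$. The exponents in Theorem \ref{thm:main} and Corollary \ref{cor:stab} are thus optimal.
\end{remark}

\begin{remark}
Since Theorem \ref{thm:collapse} is proved by compactness, we obtain no information on the behavior of $C(n,\delta)$ as $\delta\to0$. For $n=2$ this constant must diverge \cite{Schy}, and an explicit bound on $D$ is given in \cite{Blatt}.
\end{remark}

\section{Small energy: the topology of the boundary}\label{sec:topology}

We finally turn to the isotopy class of sets with small deficit.

\begin{theorem}\label{thm:sphere}
There exists $\delta_1(n)>0$ such that if $E\in\M$ and $W(E)\le\sigma_n+\delta_1$, then $\partial E$ is smoothly isotopic to a round sphere. In particular $\overline E$ is diffeomorphic to a closed ball.
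\end{theorem}

In the spirit of Reifenberg's theorem, we first show that such a set is close to a half-space at all small scales (for surfaces, much more is proved in \cite{BiZh}). We need a standard consequence of Allard's regularity theorem \cite{All}, obtained by applying it in larger and larger balls. There exists $\eta(n)\in(0,1)$ such that a stationary integral $n$-varifold $\mu$ in $\R^{n+1}$ with
\begin{equation}\label{eq:gap}
 0\in\spt\mu\qquad\text{and}\qquad\mu(B_R)\le(1+\eta)\,\omega_nR^n\quad\text{for all }R>1
\end{equation}
is a hyperplane with multiplicity one.

\begin{lemma}\label{lem:flat}
Let $E_j\in\M$ satisfy $P(E_j)=\sigma_n$, $W(E_j)\to\sigma_n$ and $E_j\to B_1$ in $L^1$. Let $x_j\in\Sigma_j$ and $t_j\to0^+$. Then a subsequence of $(E_j-x_j)/t_j$ converges in $L^1_{\rm loc}$ to a half-space.
\end{lemma}

\begin{proof}
Since $P(E_j)=P(B_1)$, the measures $\mu_j$ converge weakly to $\Ha^n\mres\Sph^n$. By Lemma \ref{lem:density} the points $x_j$ are bounded, and we may assume that they converge. Proposition \ref{prop:curv} gives $\int_{\Sigma_j}|h_j-1|^n\to0$. Hence, for every sequence $s_j\to0^+$ and every $R>0$,
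\begin{equation}\label{eq:noconc}
 \int_{\Sigma_j\cap B_{Rs_j}(x_j)}h_j^n\les\int_{\Sigma_j}|h_j-1|^n+\mu_j(B_{Rs_j}(x_j))\to0 .
\end{equation}
If the rescaled sets $(E_j-x_j)/s_j$ have locally bounded perimeters, Lemma \ref{lem:parity} applies to them. By \eqref{eq:noconc} the limit varifold is stationary, and by \eqref{eq:density} its support contains the origin.

Fix $t_0>0$ such that $\Ha^n(\Sph^n\cap\overline B_t(x))\le(1+\eta/2)\omega_nt^n$ for all $x\in\R^{n+1}$ and $t\le t_0$. We claim that for large $j$,
\begin{equation}\label{eq:ratio}
 \mu_j(\overline B_t(x_j))<(1+\eta)\,\omega_nt^n\qquad\text{for all }t\in(0,t_0].
\end{equation}
If not, along a subsequence let $s_j$ be the largest $t\le t_0$ for which \eqref{eq:ratio} fails. It exists by upper semicontinuity. The weak convergence of $\mu_j$ and the choice of $t_0$ force $s_j\to0$. By the maximality of $s_j$, the limit varifold $\mu$ of the boundaries of $(E_j-x_j)/s_j$ satisfies \eqref{eq:gap}. It is thus a hyperplane with multiplicity one. This contradicts $\mu(\overline B_1)\ge(1+\eta)\omega_n$ and proves \eqref{eq:ratio}.

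By \eqref{eq:ratio}, the limit varifold of the boundaries of $(E_j-x_j)/t_j$ also satisfies \eqref{eq:gap}, so it is a hyperplane $\Pi$ with multiplicity one. By the last assertion of Lemma \ref{lem:parity}, the reduced boundary of the limit set coincides with $\Pi$ up to an $\Ha^n$-null set. The limit set is therefore a half-space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
It is enough to show that if $W(E_j)\to\sigma_n$, then $\Sigma_j$ is isotopic to a round sphere for all large $j$. The last statement then follows from the isotopy extension theorem. We normalize $P(E_j)=\sigma_n$. By Theorem \ref{thm:small} and Corollary \ref{cor:stab}, we may assume after translations that $E_j\to B_1$ in $L^1$.

Let $\rho$ be a smooth radial mollifier which is positive in $B_1$ and vanishes outside. For a set $F$ and $t>0$, put $v_{F,t}=\chi_F*\rho_t$, where $\rho_t=t^{-n-1}\rho(\cdot/t)$.

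\begin{steps}
\item If $F$ is a half-space, then $\{v_{F,1}=1/2\}=\partial F$, and $1/2$ is a regular value of $v_{F,1}$.

If $F\in\M$ is fixed and $t\to0$, the functions $s\mapsto v_{F,t}(x+ts\nu(x))$ converge in $C^1([-1,1])$, uniformly in $x\in\partial F$, to the corresponding profile of a half-space. Moreover $\{v_{F,t}=1/2\}$ lies within distance $t$ of $\partial F$. For small $t$, this level set is therefore regular and is a normal graph over $\partial F$, hence isotopic to $\partial F$. In particular we can fix $t_1>0$ such that for $t\le t_1$ the set $\{v_{B_1,t}=1/2\}$ is a regular level set and a round sphere.

\item We claim that for large $j$, $1/2$ is a regular value of $v_{E_j,t}$ for every $t\in(0,t_1]$. Otherwise, along a subsequence there are $t_j\in(0,t_1]$ and $y_j\in\R^{n+1}$ with
\[
 v_{E_j,t_j}(y_j)=\frac12,\qquad \nabla v_{E_j,t_j}(y_j)=0 .
\]
The ball $B_{t_j}(y_j)$ contains a point $x_j\in\Sigma_j$. In particular the $y_j$ are bounded. If a subsequence of $t_j$ tends to $t>0$, then $v_{E_j,t_j}\to v_{B_1,t}$ in $C^1$, which contradicts the choice of $t_1$. If $t_j\to0$, then by Lemma \ref{lem:flat} the functions $v_{E_j,t_j}(x_j+t_j\,\cdot)$ subconverge in $C^1_{\rm loc}$ to $v_{F,1}$ for a half-space $F$. Since $|y_j-x_j|<t_j$, this contradicts Step 1.

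\item Fix $j$ large. By Step 2, the compact hypersurfaces $\{v_{E_j,t}=1/2\}$, $0<t\le t_1$, form a smooth family and are all isotopic to each other. By Step 1 they are isotopic to $\Sigma_j$. Finally, $v_{E_j,t_1}$ is $C^1$-close to $v_{B_1,t_1}$, so $1/2$ is a regular value of every convex combination of these two functions. The corresponding level sets give an isotopy from $\{v_{E_j,t_1}=1/2\}$ to a round sphere.\qedhere
\end{steps}
\end{proof}

\end{document}
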